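\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\Poi}{\mathsf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1}:}
\newcommand{\qed}{\hfill$\square$}
\begin{document}

\title{Sharp Gaussian approximation of the mixture Rasch model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the mixture Rasch model, $n$ randomly sampled persons answer $m$ questions. Liese, Meister and Kappus proved that this model is asymptotically equivalent to a conditionally Gaussian experiment if $m^\beta=O(n)$ for some $\beta>13$. We show that the Le Cam distance between these experiments has the exact order $\min\{1,\sqrt{m/n}\}$, so that they are asymptotically equivalent if and only if $m=o(n)$. For ability densities bounded below by $D_0e^{-D_1|x|}$ we also give a fully Gaussian approximation. If $D_1>1$, it is valid if and only if $m^{D_1}=o(n)$. If $D_1\le1$, we determine the threshold up to a logarithmic factor. As an application we obtain uniform confidence ellipsoids for the difficulty parameters whenever $m=o(n)$.
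\end{abstract}

\section{Introduction}

The model of Rasch (1960) describes the answers of $n$ persons to $m\geq2$ questions. Person $j$ has an ability $\beta_j$ and question $k$ has a difficulty $\theta_k$. Given the abilities, the indicators $X_{j,k}$ of a correct answer are independent with
$$P(X_{j,k}=1\mid\beta_j)=\frac{\exp\{\beta_j-\theta_k\}}{1+\exp\{\beta_j-\theta_k\}}\,.$$
In the mixture Rasch model the $\beta_j$ are unobserved and i.i.d.\ with an unknown distribution $F$.

Liese, Meister and Kappus (2016), cited as LMK below, compared this model with Gaussian experiments in Le Cam's sense. They replaced the item totals by a conditionally Gaussian vector, assuming $m^\beta=O(n)$ for some $\beta>13$ and an integrable envelope for the ability densities. If the densities are also bounded below by $D_0e^{-D_1|x|}$ and $\beta>3D_1+29/2$, they replaced the score frequencies by a Gaussian vector as well. Kappus et al.\ (2020) used this approximation to estimate the ability density. We know of no later improvement of these conditions, nor of any necessary condition.

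Related experiments are better understood. Carter (2002) and Ouimet (2021) approximate multinomial experiments with $m$ cells of comparable probability; their bounds are useful only if $m^2=o(n)$. For density estimation see Nussbaum (1996), Brown et al.\ (2004), and the matching upper and lower bounds of Ray and Schmidt-Hieber (2018).

In this paper we find the range of $m$ in which Gaussian approximation holds. For the conditionally Gaussian experiments of LMK, the Le Cam distance is of order $\min\{1,\sqrt{m/n}\}$, and $F$ need not have a density (Theorems \ref{T:up} and \ref{T:low}). For a fully Gaussian experiment, the critical exponent is $\max\{1,D_1\}$ in place of $3D_1+29/2$, and the exact threshold is found for every $D_1>1$ (Theorem \ref{T:full}). The approximation thus extends beyond $m^2=o(n)$, although the score frequencies are multinomial with $m+1$ cells.

Several devices are borrowed. Adding uniform noise and rounding is taken from Carter (2002). Coupling of likelihood ratios, combined with sample splitting, goes back to Nussbaum (1996), and our Poissonization follows the idea of Low and Zhou (2007). Lower bounds by comparison of Bayes risks appear in Brown and Zhang (1998) and, with second order expansions, in Ray and Schmidt-Hieber (2018). The obstruction caused by small counts parallels Ray and Schmidt-Hieber (2019). Tilting followed by Fourier inversion is standard for matrices with given margins, see Barvinok and Hartigan (2009), and Yang and Ma (2024) use random pairings of items in the Rasch model.

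\section{Asymptotic Equivalence}

We write $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. For experiments $\mathcal E_i=(P_{\vartheta,i})_{\vartheta}$ with a common parameter set, put
$$\delta(\mathcal E_1,\mathcal E_2)=\inf_K\sup_\vartheta\TV(KP_{\vartheta,1},P_{\vartheta,2})\,,\qquad\Delta(\mathcal E_1,\mathcal E_2)=\max\{\delta(\mathcal E_1,\mathcal E_2),\delta(\mathcal E_2,\mathcal E_1)\}\,,$$
where $K$ runs through all Markov kernels. Two sequences of experiments are asymptotically equivalent if $\Delta\to0$. Passing to a sufficient statistic does not change $\Delta$. For any prior and any gain function with values in $[0,1]$, the Bayes gain in $\mathcal E_2$ exceeds that in $\mathcal E_1$ by at most $\delta(\mathcal E_1,\mathcal E_2)$. See Le Cam and Yang (2000).

The Hellinger distance $\mathsf H$ and the Kullback--Leibler divergence $\mathsf K$ satisfy $\TV\le\mathsf H$ and $\TV^2\le\mathsf K/2$, and $\mathsf H^2$ is subadditive over products. We denote the Euclidean, $\ell^p$ and Frobenius norms by $|\cdot|$, $|\cdot|_p$ and $\|\cdot\|_F$. If all eigenvalues of $\Gamma_1$ are at least $\lambda>0$, the formula for $\mathsf K$ gives
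\begin{equation}\label{eq:gauss}
\TV\big(\No(a_1,\Gamma_1),\No(a_2,\Gamma_2)\big)\le C\big(\lambda^{-1/2}|a_1-a_2|+\lambda^{-1}\|\Gamma_1-\Gamma_2\|_F\big)\,.
\end{equation}
Likewise $\TV(\No(a,\Gamma_1^{-1}),\No(a,\Gamma_2^{-1}))\le C\lambda^{-1}\|\Gamma_1-\Gamma_2\|_F$.

\section{Dimension Reduction}

Fix $R>0$ and a nonempty class $\mathcal F$ of distributions on $\R$. Put
$$\HH=\Big\{x\in\R^m:\sum_ix_i=0\Big\}\,,\qquad\Theta=\HH\cap[-R,R]^m\,.$$
The experiment $\mathcal A_{n,m}$ consists in observing $(X_{j,k})$ with parameter $(\theta,F)\in\Theta\times\mathcal F$. Unless stated otherwise, the positive constants $c,C$ depend only on $R$ and, where these occur, on $D_0,D_1$.

Let $Y_j=(X_{j,k})_k$ be the response vectors and $S_j=\sum_kX_{j,k}$ the scores. Put $T=\sum_jY_j$ and $N_k=\#\{j:S_j=k\}$ for $k=0,\dots,m$. The likelihood has the form $\exp\{-\langle\theta,T\rangle+\sum_kN_kG_k(\theta,F)\}$. As observed by LMK, $(T,N)$ is therefore sufficient, and $N$ is multinomial with cell probabilities $q_k=q_k(\theta,F)=P(S_1=k)$. Given the scores, the $Y_j$ are independent, and $Y_j$ has probabilities proportional to $e^{-\langle\theta,b\rangle}$ on $\mathbb S(S_j,m)$, where $\mathbb S(k,m)=\{b\in\{0,1\}^m:\sum_ib_i=k\}$. Define
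$$\psi_k(z)=\log\sum_{b\in\mathbb S(k,m)}e^{\langle z,b\rangle}\,,\qquad\Psi_N=\sum_kN_k\psi_k\,,\qquad v_N=\sum_kN_k\frac{k(m-k)}{m^2}\,.$$
Given $N$, the vector $T$ follows an exponential family with natural parameter $\eta=-\theta$. Its mean and covariance are
$$\mu_N(\theta)=\nabla\Psi_N(-\theta)\,,\qquad\Sigma_N(\theta)=\nabla^2\Psi_N(-\theta)\,.$$
Inverses and determinants of such covariance matrices are taken on $\HH$.

The number $v_N$ is the effective sample size. Since $S_1(m-S_1)=\sum_{i\ne k}X_{1,i}(1-X_{1,k})$, we have
\begin{equation}\label{eq:v}
\bar v:=Ev_N\ge cn\int e^{-|\beta|}dF(\beta)\,,\qquad P(v_N<\bar v/2)\le1/\bar v\,,
\end{equation}
the second bound by Chebyshev's inequality.

\section{High-dimensional Gaussian Approximation}

In this section $N$ is fixed and dropped from the notation. All statements refer to the conditional law of $T$. We first bound the cumulants of $T$ without any loss in the dimension.

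\begin{lem}\label{L:der}
The function $\Psi$ extends analytically to a neighbourhood of the set $\mathcal Z=\{z\in\mathbb C^m:|{\rm Re}\,z|_\infty\le R+1,\ |{\rm Im}\,z|_\infty\le1/2\}$. For $z\in\mathcal Z$, $r\ge2$ and $p_j\in[1,\infty]$ with $\sum_{j=1}^r1/p_j=1$,
$$\big|D^r\Psi(z)[y_1,\dots,y_r]\big|\le C_r\,v\prod_{j=1}^r|y_j|_{p_j}\,.$$
\end{lem}

The second lemma controls the characteristic function on the whole torus. Let $\rho(u)$ be the Euclidean distance from $u$ to $2\pi\Z^m+\R(1,\dots,1)$.

\begin{lem}\label{L:char}
If the natural parameter satisfies $|\eta|_\infty\le R+1$, then $|Ee^{i\langle u,T\rangle}|\le e^{-cv\rho(u)^2}$ for all $u\in\R^m$. The eigenvalues of $\nabla^2\Psi(\eta)$ on $\HH$ lie in $[cv,Cv]$.
\end{lem}

Lemma \ref{L:der} and the eigenvalue bounds hold for each $\psi_k$, and hence for arbitrary nonnegative weights $N_k$. As $R$ is arbitrary, $\mu$ is injective on $\HH$ whenever $v>0$.

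Let $U=\sum_{i<m}U_i(e_i-e_m)$, where the $U_i$ are uniform on $[-1/2,1/2)$ and independent of each other and of the data. Rounding the first $m-1$ coordinates recovers $T$ from $T+U$.

\begin{theo}\label{T:clt}
Let $v>0$, $\theta\in\Theta$, $\mu=\mu(\theta)$ and $\Sigma=\Sigma(\theta)$. Then
\begin{itemize}
\item[(a)] $\TV\big(\mathcal L(T+U),\No(\mu,\Sigma)\big)\le C\sqrt{m/v}$;
\item[(b)] $\TV\big(\mathcal L(\mu(X)),\No(\mu,\Sigma)\big)\le C\sqrt{m/v}$ for $X\sim\No(\theta,\Sigma^{-1})$.
\end{itemize}
\end{theo}

\section{Gaussian Approximation of the Mixture Rasch Model}

Put $\bar\Sigma=E\Sigma_N(\theta)=n\sum_kq_k\nabla^2\psi_k(-\theta)$. We consider three experiments.
\begin{itemize}
\item $\mathcal C_{n,m}$: observe $N$ and $T^*$, where $\mathcal L(T^*\mid N)=\No(\mu_N(\theta),\Sigma_N(\theta))$.
\item $\mathcal D_{n,m}$: observe $N$ and $T^{**}$, where $\mathcal L(T^{**}\mid N)=\No(\theta,\Sigma_N(\theta)^{-1})$, and $T^{**}=0$ if $v_N=0$.
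\item $\mathcal G_{n,m}$: observe the independent vectors $N^\circ\sim\No\big((2\sqrt{nq_k})_{k=0}^m,I\big)$ and $T^\circ\sim\No(\theta,\bar\Sigma^{-1})$.
\end{itemize}
The first two are the experiments of LMK, who use the coordinates $(T^*_i)_{i<m}$ and $(T^{**}_i-T^{**}_m)_{i<m}$. In the third the whole observation is Gaussian.

\subsection{Gaussian Model for the Difficulty Parameters}

Put $\nu=\inf_{F\in\mathcal F}\int e^{-|\beta|}dF(\beta)$. This number is positive for every tight class, in particular under the envelope condition of LMK. Let $\mathcal D^\circ_{n,m}$ be the auxiliary experiment in which $N$ and an independent $T^\circ$ are observed.

\begin{theo}\label{T:up}
If $\nu>0$, then for all $n$ and $m$, and for each $\mathcal E\in\{\mathcal C_{n,m},\mathcal D_{n,m},\mathcal D^\circ_{n,m}\}$,
$$\Delta(\mathcal A_{n,m},\mathcal E)\le C\sqrt{m/(n\nu)}\,.$$
\end{theo}

This rate cannot be improved, even if $F$ is known.

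\begin{theo}\label{T:low}
There are $c>0$ and $n_0$, depending only on $R$ and $\mathcal F$, such that for all $n\ge n_0$ and $m\ge4$, and for each $\mathcal E\in\{\mathcal C_{n,m},\mathcal D_{n,m},\mathcal G_{n,m}\}$,
$$\delta(\mathcal A_{n,m},\mathcal E)\ge c\min\{1,\sqrt{m/n}\}\,.$$
\end{theo}

Hence, if $\nu>0$, the mixture Rasch model is asymptotically equivalent to $\mathcal C_{n,m}$, or to $\mathcal D_{n,m}$, if and only if $m=o(n)$.

\subsection{Gaussian Model for the Ability Distribution}

We now impose the tail condition of LMK, in the form
\begin{equation}\label{eq:tail}
dF(x)\ge D_0e^{-D_1|x|}\,dx\qquad\text{for all }F\in\mathcal F\,.
\end{equation}
It implies $\nu\ge c$, and no envelope is needed. Our growth condition is
\begin{equation}\label{eq:growth}
m^{D_1}=o(n)\ \text{ if }D_1>1\,,\qquad\quad m(\log n)^{32}=o(n)\ \text{ if }D_1\le1\,.
\end{equation}
To get past $m^2=o(n)$ we use the smoothness of $k\mapsto q_k$. Write $k_*=\min\{k,m-k\}$.

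\begin{lem}\label{L:q}
Assume (\ref{eq:tail}).
\begin{itemize}
\item[(a)] $q_k\ge c(k_*+1)^{D_1-1}m^{-D_1}$ for all $k$.
\item[(b)] If $k_*\ge1$, there are analytic functions $B,M$ on the disc $|z-k|\le c_1\sqrt{k_*}$ such that $q_i=B(i)M(i)$ at its integer points. Here $|B-1|\le1/2$, and $M$ is the Laplace transform of a positive measure. The constant $c_1\in(0,1]$ depends only on $R$.
\item[(c)] $\log q_{k+1}-2\log q_k+\log q_{k-1}\ge-C/k_*$ if $k_*\ge C$.
\end{itemize}
\end{lem}

Let $\Poi(\lambda)$ denote the law of independent Poisson variables with means $\lambda_k$.

\begin{lem}\label{L:poi}
If $m=o(n)$, the experiments with observations $N$ and $\Poi(nq)$ are asymptotically equivalent.
\end{lem}

We compare $\Poi(\lambda)$ with $\No(2\sqrt\lambda,I)$ on blocks $J=\{k,\dots,k+\ell-1\}$. Call $\lambda$ \emph{flat} on $J$ if $\lambda_i=Q(i)>0$ for $i\in J$, where $Q$ is analytic on $|z-k|\le4\ell$ and satisfies $|Q(z)/Q(k)-1|\le1/2$ there. Every positive vector is flat on a singleton.

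A \emph{pilot} is a vector $\tilde N$ with independent components such that
$$\log E\exp\{t(\tilde N_i-\lambda_i)\}\le C\lambda_it^2\qquad\text{for }|t|\le1\,.$$
A $\Poi(\lambda)$ vector is a pilot. So is $((V_i^2-1)/4)_i$, if $V\sim\No(2\sqrt\lambda,I)$ and all $\lambda_i\ge1$. Put $\Lambda_J=\sum_{i\in J}\lambda_i$ and $\varrho(x)=(\log x)^{30}/x$.

\begin{lem}\label{L:block}
For each block $J$ there are Markov kernels from $\Poi(\lambda|_J)$ to $\No(2\sqrt{\lambda|_J},I)$ and back, depending only on $J$ and on a pilot, with the following property. If $\lambda$ is flat on $J$ and $\Lambda_J\ge C$, then, with probability at least $1-C/\Lambda_J$ over the pilot, both kernels have squared Hellinger error at most $C\varrho(\Lambda_J)$.
\end{lem}

The blocks are chosen from the data. This avoids a logarithmic loss when $D_1>1$.

\begin{lem}\label{L:part}
Assume (\ref{eq:tail}) and (\ref{eq:growth}), and put $\lambda=nq/3$. There are a null sequence $(\epsilon_n)$ and a partition of $\{0,\dots,m\}$ into blocks, computed from a pilot, such that the following holds with probability tending to one uniformly in $(\theta,F)$: $\lambda$ is flat on every block, and $\sum_J\varrho(\Lambda_J)\le\epsilon_n$.
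\end{lem}

\begin{theo}\label{T:full}
\begin{itemize}
\item[(a)] Under (\ref{eq:tail}) and (\ref{eq:growth}), $\Delta(\mathcal A_{n,m},\mathcal G_{n,m})\to0$.
\item[(b)] Let $2D_0<D_1$, and let $\mathcal F$ consist of all distributions satisfying (\ref{eq:tail}). Then $\Delta(\mathcal A_{n,m},\mathcal G_{n,m})\to0$ implies $m^{\max\{1,D_1\}}=o(n)$.
\end{itemize}
\end{theo}

The proof of (b) uses only densities below $Ce^{-\min\{D_1,1/3\}|x|}$, so (b) persists under this envelope.

The final experiment $\mathcal F_{n,m}$ of LMK differs from $\mathcal G_{n,m}$. There one observes $N^{**}\sim\No(nq,n\,{\rm diag}(q))$, followed by $T^{**}$ as in $\mathcal D_{n,m}$ with $N$ replaced by $\hat N$. Here $\hat N_k$ is the nonnegative integer nearest to $nN_k^{**}/\max\{n/2,\sum_iN_i^{**}\}$. The admissible range widens for this experiment too.

\begin{cor}\label{C:F}
Assume (\ref{eq:tail}) and $m^{\max\{2,D_1\}}=o(n)$; if $D_1=2$, assume $m^2\log m=o(n)$. Then $\Delta(\mathcal A_{n,m},\mathcal F_{n,m})\to0$.
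\end{cor}

\section{Applications}

Let $\hat\theta\in\HH$ solve $\mu_N(\hat\theta)=T+U$, and put $\hat\theta=0$ if there is no unique solution. This is a randomized conditional maximum likelihood estimator in the original model. With $\iota$ the $\alpha$-quantile of the $\chi^2(m-1)$-distribution, define
$$\hat E=\big\{x\in\HH:(x-\hat\theta)^T\Sigma_N(\hat\theta)(x-\hat\theta)\le\iota\big\}\,.$$

\begin{theo}\label{T:conf}
Let $\alpha\in(0,1)$, $\nu>0$ and $m=o(n)$. Then $P(\theta\in\hat E)\to\alpha$, and the diameter of $\hat E$ is $O_P(\sqrt{m/n})$. Both statements hold uniformly in $(\theta,F)$.
\end{theo}

For comparison, LMK obtain the diameter bound $O_P(m/\sqrt n)$ under their condition $\beta>13$.

\section{Conclusions and Outlook}

For the experiments $\mathcal C_{n,m}$ and $\mathcal D_{n,m}$, the order of the Le Cam distance is now known. For $\mathcal G_{n,m}$, the exact threshold is known if $D_1>1$. If $D_1\le1$, a factor $(\log n)^{32}$ separates our sufficient condition from the necessary condition $m=o(n)$. The exponent $32$ has not been optimized, and we do not know whether some logarithmic factor is needed. We do not claim that Corollary \ref{C:F} is sharp. The lower bounds concern the experiments named in the theorems and do not exclude other Gaussian approximations.

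\section{Proofs}

\pf{Lemma \ref{L:der}} The functions $\psi_0$ and $\psi_m$ are linear, so let $1\le k\le m-1$. Choose a closed disc $\mathbb D$ in the open right half-plane that contains $e^x$ whenever $|{\rm Re}\,x|\le R+2$ and $|{\rm Im}\,x|\le1$. The Grace--Walsh--Szeg\H o theorem states that every value of a symmetric multiaffine polynomial on $\mathbb D^r$ is attained at a point $(\zeta,\dots,\zeta)$ with $\zeta\in\mathbb D$. In particular, the elementary symmetric polynomials $s_k$ have no zeros on $\mathbb D^r$. Hence $\psi_k(z)=\log s_k(w)$, with $w_i=e^{z_i}$, is analytic for $|{\rm Re}\,z|_\infty<R+2$, $|{\rm Im}\,z|_\infty<1$.

Let $w'$ be $w$ without its $i$th entry, and put $a=s_k(w')/s_{k-1}(w')$. Applying the theorem to $s_k-as_{k-1}$ gives $a=\zeta(m-k)/k$ for some $\zeta\in\mathbb D$. Therefore
$$\partial_i\psi_k(z)-\frac km=\frac{w_i}{w_i+a}-\frac km=\frac{k(m-k)(w_i-\zeta)}{m\{kw_i+(m-k)\zeta\}}\,.$$
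The term in braces has real part at least $cm$. So $\partial_i\Psi$ differs from a constant by at most $Cv$. Cauchy's estimate on $\mathcal Z$ now gives the claim for $(p_j)=(1,\infty,\dots,\infty)$, and by symmetry for all permutations of this tuple. The general case follows from the multilinear Riesz--Thorin theorem, by which the logarithm of the norm of a complex multilinear form is convex in $(1/p_j)_j$. \qed

\pf{Lemma \ref{L:char}} Consider one response vector $Y$ with score $k$. After exchanging zeros and ones we may assume $1\le k\le m/2$. Let $A$ be the support of $Y$. Draw a uniform injection $\pi:A\to A^c$, and let $\mathcal M$ be the set of unordered pairs $\{j,\pi(j)\}$. The number of injections does not depend on $A$. So, given $\mathcal M$, the vector $Y$ selects one element from each pair, independently and with probabilities in $[c,1-c]$. It follows that
$$|Ee^{i\langle u,Y\rangle}|\le E\prod_{j\in A}\big\{1-c(1-\cos(u_j-u_{\pi(j)}))\big\}^{1/2}\,.$$

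Carlen et al.\ (2006) proved that $E\prod_jf_j(\pi(j))\le\prod_j\{Ef_j(\pi(j))^2\}^{1/2}$ for nonnegative $f_j$ and a uniform random permutation $\pi$. Taking some $f_j=1$ extends this to injections. Given $A$, the expectation above is thus at most $e^{-ck\kappa_A}$, where $\kappa_A$ is the average of $1-\cos(u_j-u_l)$ over $(j,l)\in A\times A^c$.

Let $\xi=e^{iu_j}$ and $\xi'=e^{iu_l}$, with $j$ and $l$ independent and uniform on $A$ and $A^c$. Then $2\kappa_A=E|\xi-\xi'|^2$, which dominates the variance of every mixture of the laws of $\xi$ and $\xi'$. With $\zeta=m^{-1}\sum_je^{iu_j}$ we obtain
$$2\kappa_A\ge1-|\zeta|^2\ge1-|\zeta|=\min_t\frac1m\sum_j\{1-\cos(u_j-t)\}\ge\frac{2\rho(u)^2}{\pi^2m}\,.$$
Multiplying over the persons proves the first claim. Letting $u\to0$ in $\HH$ gives the lower eigenvalue bound. The upper one follows from Lemma \ref{L:der}. \qed

\pf{Theorem \ref{T:clt}} We may assume $v\ge C_0m$ for a large constant $C_0$. Put $d=m-1$ and $\Gamma(\eta)=\log\det\nabla^2\Psi(\eta)$.

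\emph{Step 1: derivatives.} For a vector $\epsilon$ of independent random signs, $\|A\|_F^2=E|A\epsilon|^2$. Apply Lemma \ref{L:der} with the exponent $\infty$ for $\epsilon$. For $|\eta|_\infty\le R+1$ this gives
\begin{equation}\label{eq:F}
\|D^2\Psi\|_F\le Cv\sqrt m\,,\quad\|D^3\Psi[h,\cdot,\cdot]\|_F\le Cv|h|\,,\quad\|D^4\Psi[h,h,\cdot,\cdot]\|_F\le Cv|h|_4^2\,.
\end{equation}
Differentiating the log-determinant, and using Lemma \ref{L:char} and $|h|^2\le\sqrt m\,|h|_4^2$, we get
\begin{equation}\label{eq:det}
|D\Gamma[h]|\le C\sqrt m\,|h|\,,\qquad|D^2\Gamma[h,h]|\le C\sqrt m\,|h|_4^2\,.
\end{equation}

\emph{Step 2: the largest probability.} The lattice $\Z^m\cap\HH$ has covolume $\sqrt m$. So $T+U$ has the density $f_\eta(t)=P_\eta(T=t)/\sqrt m$ on the cell of $t$. We claim that, for all $t$ and $|\eta|_\infty\le R+1$,
\begin{equation}\label{eq:max}
f_\eta(t)\le(2\pi)^{-d/2}\exp\{-\Gamma(\eta)/2+Cm/v\}\,.
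\end{equation}
Fourier inversion gives $f_\eta(t)\le(2\pi)^{-d}\int_V|Ee^{i\langle u,T\rangle}|\,du$. Here $V=\{u\in\HH:\rho(u)=|u|\}$ is the Voronoi cell of $2\pi$ times the dual lattice.

Fix a small $r_0\le1/2$. Let $\chi(x)=x^4$ on $[-r_0,r_0]$, continued by its tangents. Then $\chi$ is convex and $\chi(x)\le\min\{x^4,4r_0^2x^2\}$. For $|u|\le r_0$, expand $\Psi(\eta+iu)$. The odd terms are imaginary, so Lemma \ref{L:der} gives
$$\log|Ee^{i\langle u,T\rangle}|\le-\tfrac12u^T\nabla^2\Psi(\eta)u+Cv\sum_j\chi(u_j)\,.$$
The integral over $|u|\le r_0$ is therefore at most $(2\pi)^{d/2}e^{-\Gamma(\eta)/2}E\exp\{Cv\sum_j\chi(W_j)\}$, where $W\sim\No(0,\nabla^2\Psi(\eta)^{-1})$. By Jensen's inequality the expectation increases if $W$ is replaced by a $\No(0,(cv)^{-1}I_m)$ vector. With $Z\sim\No(0,1)$ and $r_0$ small, it is thus at most
$$\big(1+Cv^{-1}EZ^4e^{Cr_0^2Z^2}\big)^m\le e^{Cm/v}\,.$$
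By Lemma \ref{L:char}, the integral over the rest of $V$ is at most
$$e^{-cvr_0^2/2}(2\pi/(cv))^{d/2}\le e^{-cvr_0^2/2}C^d(2\pi)^{d/2}e^{-\Gamma(\eta)/2}\,.$$
Since $e^{-cvr_0^2/2}C^d\le C/v$ for large $C_0$, this proves (\ref{eq:max}).

\emph{Step 3: tilting.} Let $\eta=-\theta$ and $\xi=\Sigma^{-1}(T-\mu)$. By Lemma \ref{L:der}, the cumulant of order $r\ge2$ of $\xi_j$ is $O(v^{1-r})$. Hence
\begin{equation}\label{eq:mom}
E|\xi_j|^r\le C_rv^{-r/2}\,,\qquad P(|\xi|_\infty>1)\le Cv^{-4}\,.
\end{equation}
Put $h=\xi$ if $|\xi|_\infty\le1$, and $h=0$ otherwise. We have
$$f_\eta(T)=f_{\eta+h}(T)\exp\{\Psi(\eta+h)-\Psi(\eta)-\langle h,T\rangle\}\,.$$
By (\ref{eq:max}), (\ref{eq:det}) and Taylor's formula,
\begin{align*}
\log f_\eta(T)&\le-\tfrac d2\log2\pi-\tfrac12\Gamma(\eta)+Cm/v+\Xi(h)\,,\\
\Xi(h)&=-\tfrac12h^T\Sigma h-\tfrac12D\Gamma(\eta)[h]+\tfrac16D^3\Psi(\eta)[h,h,h]+Cv|h|_4^4+C\sqrt m\,|h|_4^2\,.
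\end{align*}
By (\ref{eq:mom}), $E\Xi(\xi)^2\le Cv^2$, and so $|E\Xi(h)-E\Xi(\xi)|\le C/v$.

In $E\Xi(\xi)$ the first term equals $-d/2$, the second vanishes, and the last two are $O(m/v)$. The third moment tensor of $T-\mu$ is $D^3\Psi(\eta)$. By (\ref{eq:F}), the third term is therefore at most $Cv^{-3}\sum_j\|D^3\Psi(\eta)[e_j,\cdot,\cdot]\|_F^2\le Cm/v$. Finally,
$$E(T+U-\mu)^T\Sigma^{-1}(T+U-\mu)\le d+Cm/v\,.$$
Together these bounds give $\mathsf K(\mathcal L(T+U),\No(\mu,\Sigma))\le Cm/v$, which proves (a).

\emph{Step 4: part (b).} Now let $\xi=\theta-X$, which also satisfies (\ref{eq:mom}). Condition on the symmetric event $\Omega=\{|\xi|_\infty\le1\}$ and write $\mu(X)=\mu+\Sigma\xi+y$. By Lemma \ref{L:der},
$$|y|\le Cv|\xi|_4^2\,,\qquad\langle\xi,y\rangle=\tfrac12D^3\Psi(\eta)[\xi,\xi,\xi]+O(v|\xi|_4^4)\,.$$
After a change of variables, the divergence of $\mathcal L(\mu(X)\mid\Omega)$ from $\No(\mu,\Sigma)$ equals
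$$-\log P(\Omega)+E\big\{\Gamma(\eta)-\Gamma(\eta+\xi)+\langle\xi,y\rangle+\tfrac12y^T\Sigma^{-1}y\mid\Omega\big\}\,.$$
The odd terms have mean zero. The others are $O(m/v)$ by (\ref{eq:det}) and (\ref{eq:mom}). \qed

\pf{Theorem \ref{T:up}} Keep $N$ unchanged. Pass between $T$ and $T^*$ by adding $U$ and by rounding. Pass between $T^{**}$ and $T^*$ by $\mu_N$ and its inverse, extended arbitrarily outside the range of $\mu_N$. By Theorem \ref{T:clt} and (\ref{eq:v}), each error is at most $CE\min\{1,\sqrt{m/v_N}\}\le C\sqrt{m/\bar v}$.

The matrix $\Sigma_N$ is a sum of $n$ i.i.d.\ matrices, so (\ref{eq:F}) gives $E\|\Sigma_N-\bar\Sigma\|_F^2\le Cm\bar v$. The eigenvalues of $\bar\Sigma$ are at least $c\bar v$. By the bound following (\ref{eq:gauss}), the laws of $(N,T^{**})$ and $(N,T^\circ)$ are within $C\sqrt{m/\bar v}$ in total variation. \qed

\pf{Theorem \ref{T:low}} Fix $F\in\mathcal F$. In this proof constants may depend on $F$, but not on the small number $\tau\le\min\{1,R/8\}$ chosen at the end.

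\emph{Step 1: a decision problem.} Put $p=(1+e^{a-\beta})^{-1}$ and $g(a)=\int p(1-p)(1-2p)\,dF(\beta)$. The real analytic function $g$ is the second derivative of $a\mapsto\int p\,dF$, which is bounded and strictly decreasing. So we can fix $|a|\le R/4$ with $g(a)\ne0$.

Let $K=\min\{\lfloor m/4\rfloor,n\}$ and split the first $3K$ items into triples. Let $\theta^0$ equal $a$ on these items and $-3Ka/(m-3K)$ on the others. Put $\varepsilon=\pm\tau/\sqrt n$. For $\omega\in\{1,2,3\}^K$, let $h_\omega$ equal $2\varepsilon$ at position $\omega_b$ of triple $b$, equal $-\varepsilon$ at its other two positions, and vanish outside the triples. Put $\theta_\omega=\theta^0-h_\omega\in\Theta$, and take $\omega$ uniform.

The $\theta_\omega$ are permutations of each other, so the law of $N$ does not depend on $\omega$. The likelihood in $\mathcal A_{n,m}$ is proportional to $e^{\langle h_\omega,T\rangle}$. Hence the $\omega_b$ are independent a posteriori, with distributions $\pi(3\varepsilon T_{(b)})$. Here $T_{(b)}$ is the restriction of $T$ to triple $b$, and $\pi(x)=(e^{x_i}/\sum_le^{x_l})_{i=1}^3$.

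A decision consists of $K$ probability vectors $d_b$ on $\{1,2,3\}$. They earn the scores $s_b=1-|d_b-e_{\omega_b}|^2/2\in[0,1]$. The gain is
$$\Phi(s_1,\dots,s_K)=P\Big(\sum_bI_b-Kp_0\ge\sqrt K\,Z\Big)\,,$$
with independent $I_b\sim{\rm Bernoulli}(s_b)$ and $Z\sim\No(0,1)$; the number $p_0\in[0,1]$ is fixed below. The function $\Phi$ is affine and increasing in each argument, and the posterior maximizes each expected score. So $d_b=\pi(3\varepsilon T_{(b)})$ is a Bayes rule in $\mathcal A_{n,m}$.

All rules below are equivariant under permutations within triples, so we compute at $\omega=(1,\dots,1)$ and write $h=h_\omega$. The score of $\pi(x)$ is then $G(x)=1-|\pi(x)-e_1|^2/2$, a function with bounded derivatives of all orders. Let $p_0=EG(3\varepsilon T_{(1)})$.

At $(p_0,\dots,p_0)$ the function $\Phi$ has a value $\Phi_0$, and its partial derivatives have a common value $\Phi'$. Chebyshev's inequality shows that $c\le\sqrt K\,\Phi'\le1$. All second derivatives are bounded by $1/K$. Thus, if the scores are conditionally independent given some $\sigma$-field, with conditional means $p_b$, the expected gain is
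\begin{equation}\label{eq:gain}
\Phi_0+\Phi'\sum_b(Ep_b-p_0)+O\Big(\sum_bE(p_b-p_0)^2\Big)\,.
\end{equation}

In $\mathcal A_{n,m}$, condition on each person's total within each triple. The scores are then independent, and $p_b$ is a function of $n$ i.i.d.\ totals. Modulo constant vectors, one person contributes to $3\varepsilon T_{(b)}$ a term of size $O(\varepsilon)$ with conditional mean $O(\varepsilon^2)$. Changing one total therefore changes $p_b$ by $O(\varepsilon^2)$. The Efron--Stein inequality gives ${\rm var}\,p_b\le C\tau^4/n$. So the Bayes gain is $\Phi_0+O(\tau^4K/n)$.

\emph{Step 2: the Gaussian observations.} Let $\Pi$ be the orthogonal projection onto the space $W$ of vectors that vanish outside the triples and sum to zero on each triple. Let $\Pi_3$ be the corresponding projection in $\R^3$, and put $u=(2,-1,-1)$. The point $\eta^0=-\theta^0$ is invariant under permutations of the first $3K$ items. Hence, for $x,y,z\in W$,
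$$\Pi\nabla\Psi_N(\eta^0)=0\,,\qquad\nabla^2\Psi_N(\eta^0)x=\sigma^2x\,,\qquad D^3\Psi_N(\eta^0)[x,y,z]=\gamma\sum_ix_iy_iz_i\,.$$
Here $\sigma^2\asymp v_N$ and $\gamma$ are sums of $n$ i.i.d.\ bounded functions of the $S_j$.

Under $\theta^0$ we have $6E\gamma=nE(2X_{1,1}-X_{1,2}-X_{1,3})^3=6ng(a)$. Passing to $\theta_\omega$ changes the law of $Y_1$ by $O(|h|)=O(\tau)$ in total variation. So, under $\theta_\omega$,
\begin{equation}\label{eq:gamma}
E\gamma=n\{g(a)+O(\tau)\}\,,\qquad{\rm var}\,\sigma^2\le Cn\,.
\end{equation}
By Hoeffding's inequality, $v_N\ge cn$ outside an event of probability $e^{-cn}$. That event contributes $O(Ke^{-cn})$ to the expressions below, and we disregard it.

In $\mathcal C_{n,m}$, $\mathcal D_{n,m}$ and $\mathcal G_{n,m}$ we use the rule $d_b=\pi(x_{(b)})$, where, respectively,
$$x=3\varepsilon\Pi T^*\,,\qquad x=-3\varepsilon\sigma^2\Pi T^{**}\,,\qquad x=-3\varepsilon(E\sigma^2)\Pi T^\circ\,.$$
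In the last case $\sigma^2$, $\gamma$ and $\Sigma_N$ are to be replaced by their expectations in what follows. Taylor expansion at $\eta^0$, with Lemma \ref{L:der} and (\ref{eq:F}), gives
\begin{align*}
\Pi\mu_N&=\sigma^2h+\tfrac12\gamma\varepsilon h+O(n|\varepsilon|^3\sqrt K)\,,\\
\Pi\Sigma_N\Pi&=\sigma^2\Pi+\gamma\,\Pi\,{\rm diag}(h)\Pi+O(n\varepsilon^2\sqrt K)\,,\\
\sigma^4\Pi\Sigma_N^{-1}\Pi&=\sigma^2\Pi-\gamma\,\Pi\,{\rm diag}(h)\Pi+O(n\varepsilon^2\sqrt K)\,,
\end{align*}
in the Euclidean and Frobenius norms. The last line follows from the second order resolvent identity, since $\Sigma_N(\theta_\omega)-\Sigma_N(\theta^0)$ has operator norm $O(n|\varepsilon|)$ and Frobenius norm $O(n|\varepsilon|\sqrt K)$. On a single triple the first two lines hold without the factor $\sqrt K$: apply Lemma \ref{L:der} with the exponent $\infty$ for $h$.

By (\ref{eq:gauss}), at a cost of $O(\sqrt K/n)$ in total variation, we may assume that the $x_{(b)}$ are independent given $N$, with law
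\begin{equation}\label{eq:blocklaw}
\No\big(3\varepsilon^2\sigma^2u+3\alpha_1\gamma\varepsilon^3u,\ \ 9\varepsilon^2\sigma^2\Pi_3+9\alpha_2\gamma\varepsilon^3\Pi_3\,{\rm diag}(u)\Pi_3\big)\,.
\end{equation}
Here $(\alpha_1,\alpha_2)=(1/2,1)$ in $\mathcal C_{n,m}$, and $(\alpha_1,\alpha_2)=(0,-1)$ in $\mathcal D_{n,m}$ and $\mathcal G_{n,m}$.

\emph{Step 3: expected scores.} For $x_1+x_2+x_3=0$,
$$G(x)=\tfrac23+\tfrac13x_1+\tfrac16x_1^2-\tfrac19|x|^2+G_3(x)+O(|x|^4)\,,$$
where the average of the cubic form $G_3$ over permutations of the coordinates is $-\sum_ix_i^3/18$. Let $G_0(t)$ be the mean of $G$ under $\No(3tu,9t\Pi_3)$. By the heat equation, $G_0$ has bounded first and second derivatives.

Interpolate the mean and covariance in (\ref{eq:blocklaw}) linearly from $\alpha_1=\alpha_2=0$. Along this path $E|x|\le C\tau$, so the derivatives of $G$ may be evaluated at $0$ with an error $O(\tau)$. The matrix $\Pi_3\,{\rm diag}(u)\Pi_3$ has trace $0$ and upper left entry $2/3$. Hence the conditional expected score is
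\begin{equation}\label{eq:score}
G_0(\varepsilon^2\sigma^2)+\kappa\gamma\varepsilon^3+O(\tau^4/\sqrt n)\,,\qquad\kappa=2\alpha_1+\alpha_2\,.
\end{equation}
So $\kappa=2$ in $\mathcal C_{n,m}$, and $\kappa=-1$ in $\mathcal D_{n,m}$ and $\mathcal G_{n,m}$.

In $\mathcal A_{n,m}$, given $S_1,\dots,S_n$, the vector $3\varepsilon\Pi_3T_{(b)}$ is a sum of $n$ independent terms of size $O(\varepsilon)$. Up to $O(n\varepsilon^4)$, its mean and covariance are those of (\ref{eq:blocklaw}) for $\mathcal C_{n,m}$, and its third cumulant is $27\gamma\varepsilon^3\sum_i(\Pi_3e_i)^{\otimes3}$. Replace the centred terms one at a time by Gaussian ones, as in Lindeberg's method. The hybrid sums again satisfy $E|x|\le C\tau$. The expected score therefore differs from that in $\mathcal C_{n,m}$ by
$$27\gamma\varepsilon^3\sum_iG_3(\Pi_3e_i)+O(\tau n|\varepsilon|^3+n\varepsilon^4)=-\gamma\varepsilon^3+O(\tau^4/\sqrt n)\,.$$
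Thus (\ref{eq:score}) holds in $\mathcal A_{n,m}$ with $\kappa=1$.

By (\ref{eq:gamma}), $EG_0(\varepsilon^2\sigma^2)=G_0(\varepsilon^2E\sigma^2)+O(\tau^4/n)$. In each Gaussian experiment we conclude that
$$Ep_b-p_0=(\kappa-1)g(a)n\varepsilon^3+O(\tau^4/\sqrt n)\,,\qquad E(p_b-p_0)^2\le C\tau^4/n\,.$$
Choose the sign of $\varepsilon$ so that the leading term is positive. By (\ref{eq:gain}) and $K\le n$, our rule beats the Bayes gain of $\mathcal A_{n,m}$ by at least
$$(c\tau^3-C\tau^4)\sqrt{K/n}-C\sqrt K/n\,.$$
Take $\tau$ small and then $n$ large. Since $K\ge\min\{m,n\}/7$, the theorem follows. \qed

\pf{Lemma \ref{L:q}} Put $a(\beta)=\sum_j\log(1+e^{\beta-\theta_j})$. Given the ability $\beta$, the score has the probabilities $b_\beta(i)=\exp\{\psi_i(-\theta)+i\beta-a(\beta)\}$. For $k_*\ge1$ choose $\beta_0$ with $a'(\beta_0)=k$. Then $|\beta_0-\log\{k/(m-k)\}|\le R$, and the variance $s^2=a''(\beta_0)$ satisfies $s^2\asymp k_*$. An integer mean of a sum of independent Bernoulli variables is a mode (Darroch (1964)). So Chebyshev's inequality gives $b_{\beta_0}(k)\ge c/s$.

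For $|\beta-\beta_0|\le1/s$ we have $a''(\beta)\le Cs^2$, and hence $b_\beta(k)\ge c/s$. By (\ref{eq:tail}), $q_k\ge cs^{-2}e^{-D_1|\beta_0|}$, which is (a). For $k_*=0$, integrate over a unit interval at $\mp\log m$, on which $b_\beta(k)\ge c$.

The characteristic function $\phi$ of $b_{\beta_0}$ satisfies $|\phi(t)|\le e^{-2s^2t^2/\pi^2}$ on $[-\pi,\pi]$. Hence the entire function $b(z)=(2\pi)^{-1}\int_{-\pi}^\pi e^{-itz}\phi(t)\,dt$, which interpolates $b_{\beta_0}$, is bounded by $C/s$ on $|z-k|\le s$. Put
$$B(z)=b(z)/b(k)\,,\qquad M(z)=b(k)\int e^{z(\beta-\beta_0)-a(\beta)+a(\beta_0)}dF(\beta)\,.$$
The integral converges for $0\le{\rm Re}\,z\le m$, and $q_i=B(i)M(i)$. The Schwarz lemma gives $|B(z)-1|\le C|z-k|/s$, which proves (b). Part (c) follows because $\log M$ is convex and $|(\log B)''|\le C/k_*$ on the half-sized disc. \qed

\pf{Lemma \ref{L:poi}} Let $r=n^{1/2}(n/m)^{1/6}$ and $s=n-r$. Split a $\Poi(sq)$ vector into two independent $\Poi(sq/2)$ vectors $N'$ and $N''$. Put $\hat q=2N'/s$ and add a $\Poi(2r\hat q)$ vector to $N''$. Given $N'$, the squared Hellinger distance of the result from $\Poi(sq/2+2rq)$ is at most $\sum_k2r^2(\hat q_k-q_k)^2/(sq_k)$. This has mean $4r^2(m+1)/s^2$. Adding $N'$ back, we have transformed $\Poi((n-r)q)$ into $\Poi((n+r)q)$ with error $O(r\sqrt m/n)\to0$.

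By subsampling, $N$ yields $\Poi((n-r)q)$, and $\Poi((n+r)q)$ yields $N$, both with error $O(n/r^2)\to0$. Thinning lowers the Poisson intensity without error. Composing these maps proves the lemma. \qed

\pf{Lemma \ref{L:block}} Write $\Lambda=\Lambda_J$ and $L=\log\Lambda$. For vectors on $J$ put
$$\|x\|_*=\max_{l}\Big|\sum_{i\le l}x_i\Big|\,,\qquad\|x\|_{BV}=|x|_\infty+\sum_i|x_{i+1}-x_i|\,.$$

\emph{Step 1: localization.} Choose $\lambda^0$ from a countable dense set of flat vectors so that it minimizes $\|\tilde N-\lambda^0\|_*$ up to an error $1$. Doob's exponential inequality with $t=\Lambda^{-1/2}$ shows that $\|\tilde N-\lambda\|_*\le\sqrt\Lambda\,L$ with probability at least $1-C/\Lambda$. On this event $\|\lambda-\lambda^0\|_*\le C\sqrt\Lambda\,L$, and $\lambda_i\asymp\lambda_i^0\asymp\Lambda/\ell$. We claim that $a=\log(\lambda/\lambda^0)$ satisfies
\begin{equation}\label{eq:BV}
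\|a\|_{BV}\le CL^5/\sqrt\Lambda\,.
\end{equation}

Let $Q,Q^0$ be the analytic extensions of $\lambda,\lambda^0$, and put $\epsilon=L/\sqrt\Lambda$. The function $g(z)=(Q-Q^0)(k+\ell z)\,\ell/\Lambda$ is bounded by $C$ on $|z|\le4$. Its Taylor polynomial $g_p$ of degree $p=\lceil L\rceil$ approximates it within $C\epsilon$ in $C^1[0,1]$. There is a polynomial $G$ of degree at most $p+1$ with $G(r/\ell)=\ell^{-1}\sum_{0\le i<r}g_p(i/\ell)$ for $r=0,\dots,\ell$. These values are $O(\epsilon)$.

Suppose $\ell\ge4(p+1)^2$. Markov's inequality $\|G'\|_\infty\le2(p+1)^2\|G\|_\infty$ on $[0,1]$ gives $\|G\|_\infty\le C\epsilon+\|G\|_\infty/4$. Hence $\|G'\|_\infty+\|G''\|_\infty\le Cp^4\epsilon$, and so $\|(g(i/\ell))_{0\le i<\ell}\|_{BV}\le Cp^4\epsilon$. If $\ell<4(p+1)^2$, the same bound follows from $|g(i/\ell)|\le C\ell\epsilon$. By flatness $\|\Lambda/(\ell\lambda^0)\|_{BV}\le C$. So $\|\lambda/\lambda^0-1\|_{BV}\le Cp^4\epsilon$, which gives (\ref{eq:BV}).

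\emph{Step 2: coupling.} We use the Koml\'os--Major--Tusn\'ady theorem for the Poisson process (Ethier and Kurtz (1986), Section 7.5), evaluated at the partial sums of $\lambda^0$. It provides a joint law $P_0$ of $N'\sim\Poi(\lambda^0)$ and $Z\sim\No(0,I)$ such that $D=\|N'-\lambda^0-\sqrt{\lambda^0}Z\|_*$ satisfies $P_0(D>CL+x)\le Ce^{-cx}$ for $x>0$. Our kernels are the conditional distributions, under $P_0$, of $2\sqrt{\lambda^0}+Z$ given $N'$ and conversely.

Put $b=2(\sqrt\lambda-\sqrt{\lambda^0})$ and
$$L_1=\exp\Big\{\sum_ia_iN'_i-\sum_i(\lambda_i-\lambda_i^0)\Big\}\,,\qquad L_2=\exp\{\langle b,Z\rangle-|b|^2/2\}\,.$$
A $\Poi(\lambda)$ input produces the joint law $L_1P_0$, and a $\No(2\sqrt\lambda,I)$ input produces $L_2P_0$. So both errors are at most $\mathsf H(L_1P_0,L_2P_0)$. Summation by parts gives
$$|\log L_1-\log L_2|\le\|a\|_{BV}D+|\langle a\sqrt{\lambda^0}-b,Z\rangle|+C\Lambda|a|_\infty^3\,,$$
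and $|a\sqrt{\lambda^0}-b|\le C\sqrt\Lambda\,|a|_\infty^2$.

Take $t=C_1L^{10}$. By (\ref{eq:BV}), the right hand side is at most $CL^{15}/\sqrt\Lambda$ outside an event $\Omega$ with $P_0(\Omega)\le Ce^{-ct}$. Also $E_0L_j^2\le\exp\{C\Lambda|a|_\infty^2\}\le\exp\{C_2L^{10}\}$ for $j=1,2$, where $C_2$ does not depend on $C_1$. For large $C_1$, the Cauchy--Schwarz inequality gives $E_0L_j1_\Omega\le C/\Lambda$. Off $\Omega$ we use
$$(\sqrt{L_1}-\sqrt{L_2})^2\le(L_1+L_2)(\log L_1-\log L_2)^2\,.$$
Hence $\mathsf H^2(L_1P_0,L_2P_0)\le CL^{30}/\Lambda$. \qed

\pf{Lemma \ref{L:part}} If $D_1<1$, then (\ref{eq:tail}) also holds with $D_1=1$, so we assume $D_1\ge1$. By Lemma \ref{L:q}(a) and (\ref{eq:growth}), $\sum_ke^{-c\lambda_k}\to0$ uniformly. Chernoff's bound shows that, with probability tending to one, $|\log\tilde N_k-\log\lambda_k|\le1$ for all $k$. We work on this event.

Fix a large integer $A$, and then a small $c_2\le c_1/(2A)$. Build the blocks from left to right. At the left endpoint $k$, let the length $\ell$ be the largest power of two such that $2\le\ell\le c_2\sqrt{k_*}$ and $\log\tilde N$ oscillates by at most $5$ on $[k-A\ell,k+A\ell]$. If there is none, take $\ell=1$.

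\emph{Flatness.} If $\ell\ge2$, then $\log\lambda$ oscillates by at most $7$ on $[k-A\ell,k+A\ell]$. Use $Q=nBM/3$ from Lemma \ref{L:q}(b). Since $|M(z)|\le M({\rm Re}\,z)$ and $M$ is convex, $|Q(z)|\le3e^7Q(k)$ for $|z-k|\le A\ell$. The Schwarz lemma gives flatness if $A\ge8(3e^7+1)$.

\emph{Counting.} Consider the blocks of a given length $\ell$ whose left endpoints lie in the shell $2^j\le k_*+1<2^{j+1}$. Wherever $i_*+1\asymp2^j$, Lemma \ref{L:q}(a) gives
$$\lambda_i\ge\underline\lambda_j:=cnm^{-D_1}2^{j(D_1-1)}\,.$$
We claim that these blocks contribute at most $C\ell\varrho(\ell\underline\lambda_j)$ to $\sum_J\varrho(\Lambda_J)$. Note that $\varrho$ is decreasing for large arguments. There are at most $C2^j/\ell\le C\ell$ blocks with $2\ell>c_2\sqrt{k_*}$, so the claim holds for them.

For each remaining block, the length $2\ell$ was rejected because of oscillation. So some increment $w_i=\log(\lambda_{i+1}/\lambda_i)$ within distance $2A\ell$ of its left endpoint satisfies $|w_i|>3/(4A\ell)$. Cover the shell by $O(\ell)$ subintervals of length at most $c_22^j/\ell$, and enlarge each by $2A\ell$ on both sides. Since $4\ell^2\le c_2^22^{j+1}$, an enlarged interval $I$ has length at most $3c_22^j/\ell$. For small $c_2$, Lemma \ref{L:q}(c) gives
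$$w_{i'}\ge w_i-1/(4A\ell)\qquad\text{for }i<i'\text{ in }I\,.$$

Let $i^+$ be the first index in $I$ with $w_i>3/(4A\ell)$. All later increments in $I$ are at least $1/(2A\ell)$. Hence $\lambda_i\ge\underline\lambda_je^{(i-i^+)/(2A\ell)}$ for $i\ge i^+$ in $I$. The blocks of this subinterval that are associated with a positive increment are disjoint and start at or after $i^+-2A\ell$. So the $r$th of them has $\Lambda_J\ge c\ell\underline\lambda_je^{r/(2A)}$, and together they contribute at most $C\varrho(\ell\underline\lambda_j)$. Negative increments are treated symmetrically, starting from the last such index. This proves the claim.

Each shell has $O(j+1)$ possible lengths. Therefore
$$\sum_J\varrho(\Lambda_J)\le C\sum_{2^j\le m+1}(j+1)\frac{(j+\log\underline\lambda_j)^{30}}{\underline\lambda_j}\,.$$
This is $O(\varrho(n/m^{D_1}))$ if $D_1>1$, and $O(m(\log n)^{32}/n)$ if $D_1=1$. \qed

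\pf{Theorem \ref{T:full}} (a) By Theorem \ref{T:up} we may replace $\mathcal A_{n,m}$ by $\mathcal D_{n,m}^\circ$. There, as in $\mathcal G_{n,m}$, the vector $T^\circ$ is an independent component. By Lemma \ref{L:poi} it remains to compare $\Poi(nq)$ with $\No(2\sqrt{nq},I)$.

By sufficiency, these experiments are equivalent to three independent copies of $\Poi(\lambda)$ and of $\No(2\sqrt\lambda,I)$, respectively, where $\lambda=nq/3$. We exchange one copy at a time and keep the other two as pilots. The first pilot determines the partition of Lemma \ref{L:part}. The second determines the kernels of Lemma \ref{L:block}, which are applied independently on the blocks. Each exchange, in either direction, has error at most $o(1)+C\epsilon_n+C\sqrt{\epsilon_n}$.

(b) Theorem \ref{T:low} forces $m=o(n)$. Suppose that $n\le Cm^{D_1}$ along a subsequence. Take $\theta=0$, let $F_0$ have the density $D_1e^{-D_1|x|}/2$, and put $F_1=(1-1/n)F_0+G/n$, where $G$ is uniform on $[-3\log n-1,-3\log n]$. Both lie in $\mathcal F$ for large $n$. We have $q_0(0,F_0)=\int(1+e^\beta)^{-m}dF_0(\beta)\le Cm^{-D_1}$. So $nq_0(0,F_0)\to\lambda\in[0,\infty)$ along a further subsequence.

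Under $G$ the score is nonzero with probability at most $mn^{-3}$. Up to a vanishing error, $N_0$ is therefore sufficient for the pair $(F_0,F_1)$ in $\mathcal A_{n,m}$. This binary experiment converges to $(\Poi(\lambda),\Poi(\lambda+1))$ in the Le Cam distance.

In $\mathcal G_{n,m}$ the two matrices $\bar\Sigma$ differ by $O(\sqrt m)$ in the Frobenius norm, by (\ref{eq:F}). So the two laws of $T^\circ$ merge in total variation. Along a further subsequence the binary experiment converges to $(\No(0,1),\No(b,1))$ for some $b\in[0,\infty]$. Here the two measures are identical, or singular, or have a continuously distributed likelihood ratio. None of this is true for the Poisson pair. Equivalent binary experiments have the same likelihood ratio distribution, so $\Delta\not\to0$. \qed

\pf{Corollary \ref{C:F}} Put $\lambda=nq$. Lemma \ref{L:q}(a) gives $\sum_k1/\lambda_k\to0$. Condition (\ref{eq:growth}) holds, so it suffices to compare $\mathcal F_{n,m}$ with $\mathcal G_{n,m}$.

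The bijection $x\mapsto x|x|/4$ sends $2\sqrt{\lambda_k}+z$ to $\lambda_k+\sqrt{\lambda_k}\{z+z^2/(4\sqrt{\lambda_k})\}$ for $|z|\le\lambda_k^{1/6}$. On this range the log-likelihood ratio between the image law and $\No(\lambda_k,\lambda_k)$ is $O((1+|z|^3)/\sqrt{\lambda_k})$. The complement has mass $O(1/\lambda_k)$ under both laws. So $N^\circ$ is mapped to the law of $N^{**}$ with squared Hellinger error $O(\sum_k1/\lambda_k)$.

With probability tending to one, all $N_k^{**}$ are positive, and $\sum_kN_k^{**}=n+O_P(\sqrt n)$. By (\ref{eq:F}), the noise in $N^{**}$ and the rescaling contribute $O_P(\sqrt{mn})$ to $\|\Sigma_{\hat N}-\bar\Sigma\|_F$, and rounding contributes $O(m^{3/2})$. Both are $o(n)$. By the bound following (\ref{eq:gauss}), $T^{**}$ may be replaced by an independent $T^\circ$. \qed

\pf{Theorem \ref{T:conf}} By (\ref{eq:v}) we may assume $v=v_N\ge cn\nu$. By Theorem \ref{T:clt} we may assume that, given $N$, $\xi=\hat\theta-\theta\sim\No(0,\Sigma_N(\theta)^{-1})$. By (\ref{eq:mom}), $|\xi|_\infty\le1$ with probability tending to one. On this event Lemma \ref{L:der} gives
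$$\big|\xi^T\{\Sigma_N(\hat\theta)-\Sigma_N(\theta)\}\xi\big|\le Cv|\xi|_3^3=O_P(m/\sqrt n)=o_P(\sqrt m)\,.$$
The variable $\xi^T\Sigma_N(\theta)\xi$ is $\chi^2(m-1)$-distributed, and this law gives vanishing mass to intervals of length $o(\sqrt m)$. This proves the coverage statement. The diameter bound follows from $\iota=O(m)$ and Lemma \ref{L:char} applied at $-\hat\theta$. \qed

\end{document}
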